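# A Short Proof of the Diameter Bound for Closed Hyperbolic 3-Manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The **length** $\ell(P)$ of a finite group presentation $P$ is the total number of letters in its relators. Cooper [C] showed that this number controls hyperbolic volume.

**Theorem 1.0 (Cooper).** *If $M$ is a closed orientable hyperbolic 3-manifold and $P$ presents $\pi_1(M)$, then $\operatorname{vol}(M)\le\pi\,\ell(P)$.*

White [W, Theorem 5.9] found the corresponding bound for diameter. We give a short proof of his theorem, with a numerical constant.

**Theorem 5.1.** *Let $M$ be a closed, connected hyperbolic 3-manifold, orientable or not. Every finite presentation $P$ of $\pi_1(M)$ satisfies $\operatorname{diam}(M)<2420\,\ell(P)$.*

Volume does not bound diameter, since the Dehn fillings of one cusped manifold have bounded volume and arbitrarily deep Margulis tubes. The whole difficulty is to bound the radius of a tube. White maps a presentation complex into $M$, cuts the part lying in the tube into handles, and performs a series of surgeries to reach an impossibly short presentation of a large cyclic group.

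The closest work to ours is the second proof, by Agol and Liu [AL, Section 3.2 and Theorem 9.1]. They generate the rational relative homology of the same part of the complex by integral 2-cycles of at most exponential area, and compare these with a meridian disc. They then factor the map through a "Dehn extension" of the drilled manifold and derive a contradiction. Their factorization has further applications which we do not recover.

We borrow several ideas. The straight complex is Cooper's. Lemma 3.2(ii) is a form of White's count of "monkey-handles". The comparison of a small integral cycle with a meridian is due to Agol and Liu, and the packing argument for the thick part appears in both [W] and [AL].

Two steps account for the simplification. First, a large loop around the axis of the tube bounds a 2-chain in the universal cover of the complex. This directly supplies a relative cycle that links the core, so no surgery, drilling or factorization is needed. Second, such a cycle with minimal support can be rescaled to have coefficients at most $2^{\ell(P)+2}$, by one application of Cramer's rule. This replaces the analysis of handles: we never cut a triangle along the tube or require general position. Stokes' theorem then bounds the radius.

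Section 2 constructs the complex, and Section 3 collects the geometry of tubes. Section 4 carries out the two steps above, and Section 5 deduces the theorem. Apart from textbook facts, we quote only Theorem 1.0 and the Margulis lemma.

## 2. The Straight Complex

Until the proof of Theorem 5.1, $M=\mathbb H^3/\Gamma$ is closed, connected and orientable, $P$ is a finite presentation of $\Gamma$, and $n=\ell(P)\ge1$.

Take the presentation complex of $P$, discarding empty relators, and cone each 2-cell from its centre. The result is a complex $K$ with exactly $n$ triangles. The group $\Gamma$ acts freely on the cells of the universal cover $\tilde K$.

Map the vertices of $\tilde K$ equivariantly to $\mathbb H^3$. Extend over each edge and triangle by taking normalized convex combinations in the hyperboloid model. This gives an equivariant map
$$f:\tilde K\longrightarrow\mathbb H^3$$
which is smooth on each cell. Edges go to geodesic segments. Each triangle either maps diffeomorphically onto a geodesic triangle, of area less than $\pi$, or collapses into a geodesic.

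**Lemma 2.0 (Tracking).** *There is a constant $D$ such that every smooth loop $c$ in $\mathbb H^3$ stays within distance $D$ of $f\circ c'$, for some suitably parametrized edge loop $c'$ in $\tilde K$.*

**Proof.** Fix a vertex $v$ of $\tilde K$, and put $o=f(v)$ and $\delta=\operatorname{diam}(M)$. The set $F$ of elements of $\Gamma$ moving $o$ by at most $2\delta+1$ is finite. For each $s\in F$ choose an edge path $p_s$ from $v$ to $sv$. Choose $L$ so that all the paths $f(p_s)$ lie within $L$ of $o$.

Divide $c$ into arcs of length at most $1$ at points $x_0,\dots,x_k=x_0$. Choose $g_i\in\Gamma$ with $d(x_i,g_io)\le\delta$ and $g_k=g_0$. Then $s_i=g_i^{-1}g_{i+1}$ lies in $F$, and the paths $g_ip_{s_i}$ join up to form an edge loop $c'$. The image of the $i$th path lies within $L+\delta$ of $x_i$, so $D=L+\delta+1$ works. $\square$

The size of $D$ will not enter any of our estimates.

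## 3. Geometric Preliminaries

Let $A$ be the axis of a nontrivial element of $\Gamma$, and let $\Lambda\cong\mathbb Z$ be its stabilizer. Let $U$ be the open $r$-neighborhood of $A$, which is convex. If $gU\cap U=\emptyset$ for all $g\in\Gamma-\Lambda$, then $V=U/\Lambda$ embeds in $M$, and we call it a **tube of radius $r$**.

We use the Margulis lemma in the following standard form [BP, Chapter D]. The value of $\epsilon$ is admissible because $0.104$ is a Margulis number for every closed orientable hyperbolic 3-manifold [Me].

**Theorem 3.0 (Margulis, Meyerhoff).** *Let $\epsilon=1/10$. The points of $M$ lying on an essential loop of length less than $\epsilon$ form a finite union of tubes, whose closures are disjoint embedded solid tori.*

The complement $M_0$ of these tubes is the **thick part**. It is connected, since a path through a tube can be diverted along the boundary torus.

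**Lemma 3.1 (Thick Part).** *Any two points of $M_0$ are at distance at most $1200\,n$ in $M$.*

**Proof.** Take a maximal subset of $M_0$ whose points are at mutual distance at least $\epsilon$, and let $N$ be its size. The open $\epsilon/2$-balls about these points are embedded and disjoint, and each has volume at least $\pi\epsilon^3/6$. Theorem 1.0 gives $N\le6n/\epsilon^3$.

The open $\epsilon$-balls about the same points cover the connected set $M_0$. So any two points of $M_0$ are joined by a chain of at most $N$ overlapping balls, and their distance is at most $2\epsilon N\le12n/\epsilon^2=1200\,n$. $\square$

Now fix any tube $V=U/\Lambda$, of radius $r$. Put
$$X=\tilde K/\Lambda,\qquad Y=\mathbb H^3/\Lambda .$$
We regard $V$ as a subset of the open solid torus $Y$, and write $f$ also for the induced map $X\to Y$.

Call an edge of $X$ **deep** if its image meets $V$. For a triangle $\tau$ of $X$, let $a(\tau)$ be the area of $f(\tilde\tau)\cap U$, where $\tilde\tau$ is any lift to $\tilde K$. A triangle always has three sides, even when some of them are the same edge of $X$.

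**Lemma 3.2 (Triangles in a Tube).**

*(i) $\sum_\tau a(\tau)\le\pi n$, the sum being over all triangles of $X$.*

*(ii) At most $n$ triangles of $X$ have three deep sides.*

**Proof.** Fix one of the $n$ triangles $\sigma$ of $K$, choose a lift $\tilde\sigma$, and put $T=f(\tilde\sigma)$. The triangles of $X$ over $\sigma$ are the images of the $g\tilde\sigma$, one for each coset $\Lambda g$. The isometry $g^{-1}$ carries the pair $(gT,U)$ to $(T,g^{-1}U)$, and the sets $g^{-1}U$ are disjoint for distinct cosets. Hence these triangles contribute at most $\operatorname{area}(T)<\pi$ to the sum. This proves (i).

For (ii), it suffices to show that two disjoint open convex sets cannot both meet all three sides of $T$. Such sets lie on opposite sides of a hyperbolic plane, as one sees in the Klein model. Two vertices of $T$ lie in the same closed half-space bounded by this plane. The side joining them misses the set in the opposite open half-space. $\square$

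## 4. Bounds on Linking Cycles

In cylindrical coordinates about $A$, the hyperbolic metric is
$$d\rho^2+\sinh^2\!\rho\;d\theta^2+\cosh^2\!\rho\;dt^2 .$$
The group $\Lambda$ acts by translating $\theta$ and $t$. Thus $\rho$ descends to $Y$, and $d\theta$ descends to a closed 1-form on the complement of the core.

A **relative cycle** is a finite integral 2-chain $z=\sum z_\tau\tau$ in $X$ such that every deep edge has coefficient zero in $\partial z$. Its **linking number** is
$$\operatorname{lk}(z)=\frac1{2\pi}\int_{f(\partial z)}d\theta .$$
This is additive in $z$, and it is an integer. Indeed, $f(\partial z)$ is a 1-cycle in $Y-V$ which bounds in $Y$, so it is homologous in $Y-V$ to an integer multiple of the meridian.

**Lemma 4.0 (Linking).** *There is a relative cycle with nonzero linking number.*

**Proof.** Let $c$ be a circle of radius $r+D+1$ centred on $A$, in a plane perpendicular to $A$. Let $c'$ be the edge loop given by Lemma 2.0. The geodesic homotopy from $c$ to $f\circ c'$ misses $U$. So $f\circ c'$ misses $U$ and winds once around $A$.

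Since $\tilde K$ is simply connected, $c'$ bounds a finite integral 2-chain. The projection of this chain to $X$ is a relative cycle with linking number $\pm1$. $\square$

**Lemma 4.1 (Small Coefficients).** *There is a relative cycle $y$ with $\operatorname{lk}(y)\ne0$ and $|y_\tau|\le2^{n+2}$ for every $\tau$.*

**Proof.** Among the relative cycles with nonzero linking number, choose $z$ whose support $S$ has the fewest triangles, say $m$. Let $Z$ be the group of relative cycles supported in $S$.

The homomorphism $\operatorname{lk}:Z\to\mathbb Z$ is injective. For suppose that $w\in Z$ has $\operatorname{lk}(w)=0$ and $w_\tau\ne0$ for some $\tau$. Then $w_\tau z-z_\tau w$ has nonzero linking number and smaller support than $z$, a contradiction. So $Z$ has rank one, and it suffices to find a nonzero element of $Z$ with small coefficients.

Form a bipartite multigraph $G$ whose nodes are the triangles in $S$ and the deep edges occurring as their sides. For each deep side of each triangle in $S$, draw one arc from the triangle to that edge. The restriction of $z$ to the triangles in any component of $G$ is a nonzero element of $Z$. Since $Z$ has rank one, $G$ is connected.

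Let $B$ be the matrix whose $(e,\tau)$ entry is the coefficient of $e$ in $\partial\tau$, for $\tau\in S$ and $e$ a deep edge in $G$. The integral kernel of $B$ is $Z$, so $B$ has rank $m-1$. In particular it has at least $m-1$ rows, and $G$ has at least $2m-1$ nodes. By Lemma 3.2(ii), $G$ has at most $2m+n$ arcs. As $G$ is connected, its first Betti number satisfies
$$b_1(G)\le(2m+n)-(2m-1)+1=n+2 .$$

Each entry of $B$ is a sum of signs $\pm1$, one for each arc joining the corresponding nodes. Expanding a minor of $B$ therefore gives one term $\pm1$ for each perfect matching of the subgraph spanned by its rows and columns. Any two of these matchings differ by a mod 2 cycle of $G$, and $G$ has $2^{b_1(G)}$ such cycles. So every minor of $B$ has absolute value at most $2^{n+2}$.

Finally, choose $m-1$ independent rows of $B$. By Cramer's rule, their signed maximal minors are the coefficients of a nonzero element $y$ of $Z$. (If $m=1$, take $y$ to be the single triangle in $S$.) $\square$

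## 5. Proof of Main Theorem

**Theorem 5.0 (Tube Radius).** *Every tube in $M$ has radius $r<5n$.*

**Proof.** We may assume $r>1$. Choose a smooth function $\varphi$ with $\varphi=0$ on $[0,r-1]$, $\varphi=1$ on $[r,\infty)$, and $|\varphi'|\le2$. Then $\alpha=\varphi(\rho)\,d\theta$ is a smooth 1-form on $Y$ which equals $d\theta$ outside $V$. Its derivative $d\alpha=\varphi'(\rho)\,d\rho\wedge d\theta$ vanishes outside $V$ and has norm at most $2/\sinh(r-1)$ everywhere.

Let $y$ be given by Lemma 4.1. Stokes' theorem and Lemma 3.2(i) give
$$2\pi\le\Big|\int_{f(\partial y)}\alpha\Big|=\Big|\int_{f(y)}d\alpha\Big|\le\frac{2}{\sinh(r-1)}\sum_\tau|y_\tau|\,a(\tau)\le\frac{2\pi n\,2^{n+2}}{\sinh(r-1)} .$$
Thus $\sinh(r-1)\le n\,2^{n+2}$. It follows that $e^{r-1}\le n\,2^{n+3}+1\le2^{2n+3}$, and so
$$r\le1+(2n+3)\log2<5n .\qquad\square$$

**Theorem 5.1.** *Let $M$ be a closed, connected hyperbolic 3-manifold, orientable or not. Every finite presentation $P$ of $\pi_1(M)$ satisfies $\operatorname{diam}(M)<2420\,\ell(P)$.*

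**Proof.** Suppose first that $M$ is orientable. By Theorems 3.0 and 5.0, every point of $M$ is at distance less than $5\ell(P)$ from $M_0$. Lemma 3.1 then gives
$$\operatorname{diam}(M)<5\ell(P)+1200\,\ell(P)+5\ell(P)=1210\,\ell(P).$$

If $M$ is not orientable, let $M'$ be its orientation double cover. Take the corresponding double cover of the presentation complex of $P$, and collapse an edge joining its two vertices. This gives a presentation of $\pi_1(M')$ of length at most $2\ell(P)$. Therefore
$$\operatorname{diam}(M)\le\operatorname{diam}(M')<2420\,\ell(P).\qquad\square$$
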